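\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\def\RR{\mathbb R}\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\No{\mathbf{No}}
\def\E{\mathsf E}\def\F{\mathcal F}\def\av{\mathbf m}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}

\title[Integration on the surreals: short proofs]{Integration on the surreals: short proofs of the theorems of Costin, Ehrlich and Friedman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Costin, Ehrlich and Friedman showed that \'Ecalle--Borel transseriable functions can be extended to the surreal numbers and integrated there. They also showed that a growth condition alone permits a definable extension or integral only if it leaves nothing but polynomials. We give short proofs of both results.

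For the positive theorem, a leading-term estimate recovers the transseries from the function, and one integral equation integrates all its terms with a uniform bound. The theory of nonlinear differential systems is not needed.

For the negative theorem, we change the signs in the tail of a power series. This one symmetry, applied to Cohen reals, replaces the models of Solovay and Shelah.
\end{abstract}
\maketitle

\section{Introduction}

Conway's ordered field $\No$ of surreal numbers \cite{Conway} contains the reals and the ordinals, and it carries an exponential function \cite{Gonshor}. Conway, Kruskal and Norton asked for a way to extend the functions of classical analysis to $\No$ and to integrate them. Costin, Ehrlich and Friedman \cite{CEF} gave an answer in two parts. Their main positive theorem provides extensions and antiderivatives for \'Ecalle--Borel (EB) sums of level one transseries. Their main negative theorem, which builds on \cite{CF}, is a dichotomy for entire functions of prescribed growth.

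The proof of the positive theorem in \cite{CEF} treats convergent series, Borel summable series and transseries in turn. For transseries it identifies the Catalan average with the balanced average and appeals to the theory of nonlinear systems in \cite{Duke}. Costin and Ehrlich \cite{CE} later gave an expanded treatment, which starts from antidifferentiation on the whole field of transseries. They give a shorter argument for convergent transseries. The negative theorem, which is not reworked in \cite{CE}, is deduced in \cite{CEF} from models in which every definable set of reals has the Baire property \cite{Solovay,Shelah}.

We construct the same positive operators, for the whole class at once, from three lemmas. Lemma \ref{lead} shows that a function determines its transseries. Lemma \ref{chain} differentiates the extension at finite and infinite points alike. Lemma \ref{key} integrates a single term, with a bound that can be summed over all terms. We quote one result of resummation theory, Theorem \ref{EM}, which says that the average defining EB summation respects convolution. It is also quoted in \cite{CEF}, and we need it only for products.

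For the negative theorem, we do not need all definable sets to have the Baire property. It is enough that no Cohen condition can decide the sign assigned to a generic power series.

Several ingredients are due to others. The formulas for the extension, the idea of integrating through a first order equation in the Borel plane, and the test functions of \S\ref{Sneg} come from \cite{CEF}. Weighted $L^1$ norms are standard in Borel summation \cite{Duke}. Sign-change arguments go back to the work of Sierpi\'nski \cite{Sierpinski} and Feferman \cite{Feferman} on ultrafilters. Much more general formal series define differentiable \cite{BM} and monotone \cite{Mantova} surreal functions. We do not use those theorems, but our proof of positivity compares increments of monomials, as \cite{Mantova} does.

\subsection{Definitions and notation}
We let $0\in\NN$, and write $u\ll v$ if $n|u|<|v|$ for all $n\in\NN$. Derivatives of surreal functions are defined by the usual $\varepsilon$--$\delta$ condition, with $\varepsilon,\delta\in\No$. For a real interval $I=(x_0,\infty)$, where $x_0\ge-\infty$, the class $I^*$ consists of the finite surreals above $x_0$ and the positive infinite surreals. Functions are added and multiplied on their common domain. $\mathrm{NBG}^-$ is the class theory NBG without choice, and DC is dependent choice.

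\subsection*{Organization of the paper}
The results are stated in \S\ref{Smain}. Sections \ref{Ssur} and \ref{SEB} contain what we need about surreal numbers and EB sums. The negative results are proved in \S\S\ref{Sset}--\ref{Sneg}. The positive theorem is proved in \S\ref{Spos}, independently of them.

\section{Main results}\label{Smain}

\subsection{Obstructions}
Let $\mathcal E$ be the space of entire functions that are real on $\RR$. For a continuous weight $W:[0,\infty)\to(0,\infty)$, put
\[
\mathcal E_W=\Big\{f\in\mathcal E:\sup_{z\in\CC}|f(z)|/W(|z|)<\infty\Big\}.
\]
The weight is \emph{arithmetically presented} if the relation $q<W(r)$ between rationals is given by an arithmetical formula which, provably in ZF, defines a continuous weight.

\begin{Definition}
Let $V\supseteq\RR$ be an ordered field, possibly a proper class, and let $\theta\in V$ be positive infinite. A \emph{$\theta$-functional} on a subspace $K\subseteq\mathcal E$ is a linear map $\Lambda:K\to V$ of one of two kinds. An \emph{extension} sends each monomial $x^n\in K$ to $\theta^n$. An \emph{antiderivative} sends it to $\theta^{n+1}/(n+1)$.

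We say that $K$ has a \emph{provably definable} functional if there are three formulas of set theory of which NBG proves the following: for some real values of their parameters, they define such a $V$, $\theta$ and $\Lambda$.
\end{Definition}

\begin{Theorem}[{\cite[\S2.3]{CEF}}]\label{dich}
For an arithmetically presented weight $W$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\mathrm{NBG}^-$ proves that every member of $\mathcal E_W$ is a polynomial.
\item $\mathcal E_W$ has a provably definable functional.
\end{enumerate}
One may put NBG in place of $\mathrm{NBG}^-$, or replace both theories by an extension of NBG by standard large cardinal axioms.
\end{Theorem}

The same argument covers rapid decay. Let $g$ be the $m$-th iterate of $\exp$, where $m\ge1$, and let $\mathcal A_m$ consist of the $f\in\mathcal E$ with $gf$ bounded on $\RR^+$. Put $v_n=-(x^ne^{-g})'$ for $n\ge1$. For functionals on $\mathcal A_m$ we require in addition that $V$ have an exponential with $e^x\gg x^n$ for positive infinite $x$. We also require $\Lambda v_n=v_n(\theta)$ for extensions and $\Lambda v_n=-\theta^ne^{-g(\theta)}$ for antiderivatives.\footnote{In \cite{CEF} this condition is printed with the weight $1/g$ in place of $g$. We read it with $g$, since otherwise $v_n\notin\mathcal A_m$.}

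\begin{Theorem}[{\cite[\S\S2.2--2.3]{CEF}}]\label{obstr}
Let $K$ be $\mathcal E$ or one of the spaces $\mathcal A_m$.
\begin{enumerate}[(i)]
\item $\mathrm{NBG}^-$ proves that if $K$ has a $\theta$-functional, then some set of reals lacks the Baire property.
\item $\mathrm{NBG}^-+\mathrm{DC}$ does not prove that $K$ has a $\theta$-functional.
\item $K$ has no provably definable functional, even if standard large cardinal axioms are added to NBG.
\end{enumerate}
\end{Theorem}

\subsection{Positive results}
Let $\F$ be the family of functions $f:I\to\RR$, with $I=(x_0,\infty)$ depending on $f$, that are analytic on the closure of $I$ and agree for large $x$ with the sum of an EB summable transseries (Definition \ref{block}).

\begin{Theorem}[{Extensions and strong antiderivatives, \cite[\S2.4]{CEF}}]\label{main}
\
\begin{enumerate}[(a)]
\item There is a linear and multiplicative operator $\E$ that extends each $f:I\to\RR$ in $\F$ to a function $\E f:I^*\to\No$. It satisfies $(\E f)'=\E(f')$ and preserves $\exp$, $\log$ and $x^r$ for $r\in\RR$.
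\item There is a linear operator $A:\E(\F)\to\E(\F)$ such that, for $f\in\F$:
\begin{enumerate}[1.]
\item $(A\E f)'=\E f$;
\item every real antiderivative $F$ of $f$ belongs to $\F$, and $A\E f=\E F+C$ for a constant $C$;
\item $A(x^n)=x^{n+1}/(n+1)$ for $n\in\NN$, and $A(\exp)=\exp$;
\item if $f\ge0$ on $I$, then $A\E f$ is nondecreasing on all of $I^*$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

Hence $\int_{x_1}^{x_2}f:=A\E f(x_2)-A\E f(x_1)$ is linear, additive in the interval and positive. It obeys both halves of the fundamental theorem of calculus and the rule of integration by parts, and $\int_0^\omega e^t\,dt=e^\omega-1$.

\begin{Note}[Comparison with the statement in \cite{CEF}]\
\begin{enumerate}[(i)]
\item We allow powers of $\log x$ in the transseries. They are needed for closure under integration, since $1/x\in\F$.
\item In \cite{CEF}, clause 2 is worded for any surreal function whose restriction to the reals is an antiderivative of $f$. That function has to be understood as the extension of its restriction. Otherwise one could add $1$ to it at the infinite points, and no operator would satisfy the clause.
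\item As in \cite{CEF}, we assume that variables have been changed so that the singular point is $+\infty$ and the critical time is $x$. For example, a singular endpoint $x_0$ is handled by applying the theorem to $f(x_0+1/t)$ and $-t^{-2}f(x_0+1/t)$.
\item The informal ``genetic'' rewriting of the operators in \cite{CEF} is not part of the theorem and is not retained in \cite{CE}. We do not discuss it.
\end{enumerate}
\end{Note}

\section{Surreal numbers: preliminaries}\label{Ssur}

A family of surreals is \emph{summable} if the monomials in their normal forms make up a reverse well ordered set, and each occurs in only finitely many members. Sums of such families can be regrouped and multiplied termwise. If every member is $\ll d$, then so is the sum, because its leading monomial occurs in some member. We use three standard facts.

\begin{enumerate}
\item[(S1)] For $\Phi\in\RR[[X_1,\dots,X_d]]$ and infinitesimals $u_1,\dots,u_d$, the terms of $\Phi(u)$ are summable. Evaluation at $u$ is an $\RR$-algebra homomorphism into the finite surreals, compatible with substitution of power series \cite{Neumann,Conway}.
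\item[(S2)] The surreal $\exp$ is an ordered group isomorphism from $(\No,+)$ onto $(\No^{>0},\cdot)$ that extends the real one. For infinitesimal $u$, both $\exp u$ and $\log(1+u)$ are given by their Taylor series. For positive infinite $x$ we have $1\ll\log x\ll x$ \cite[Ch.~10]{Gonshor}. We put $x^r=\exp(r\log x)$.
\item[(S3)] With $\exp$, and with the restricted analytic functions interpreted by their Taylor series, $\No$ is an elementary extension of $\RR$ \cite{vdDE}.
\end{enumerate}
Fact (S3) is used only for clause 4 of Theorem \ref{main}. By (S1) and (S2), the functions $\exp$, $\log$ and $x^r$ have their usual derivatives.

\begin{Lemma}\label{chain}
Let $u_1,\dots,u_d$ be differentiable surreal functions with infinitesimal values, and let $\Phi\in\RR[[X_1,\dots,X_d]]$. Then $\Phi(u)'=\sum_j(\partial_j\Phi)(u)\,u_j'$.
\end{Lemma}
\begin{proof}
There are formal power series $Q_{ij}$ with
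\[
\Phi(X+Z)=\Phi(X)+\sum_j\partial_j\Phi(X)Z_j+\sum_{i,j}Q_{ij}(X,Z)Z_iZ_j .
\]
Put $X=u(x)$ and $Z=u(x+\delta)-u(x)$. By (S1), the values of the $Q_{ij}$ are bounded by $\omega$. For small $\delta$ the last sum is therefore bounded by $C\delta^2$, with $C\in\No$ independent of $\delta$. Divide by $\delta$.
\end{proof}

\section{Transseries and EB transseriable functions}\label{SEB}

\subsection{EB summation of series}
We recall the definitions from \cite{EM,Menous}. Let $\Omega\subset(0,\infty)$ have finitely many points in each bounded interval, and let $Y(p)$ be a real analytic germ at $0$. Suppose that $Y$ continues analytically to the right along $\RR^+$, passing each $\eta\in\Omega$ above or below, at will, through a small closed half-disc punctured at $\eta$. Each choice of sides gives a \emph{branch} of $Y$.

The singularities of $Y$ are \emph{integrable} if every branch is locally integrable on $[0,\infty)$ and is $o(1/|p-\eta|)$ in these half-discs. Let $\mathcal R$ be the space of such germs, for all $\Omega$. We say that $Y$ has \emph{continuous branches} if every branch has a finite limit at each $\eta$ within the half-disc. Write $(Y*Z)(p)=\int_0^pY(q)Z(p-q)\,dq$. If $Y\in\mathcal R$, then $1*Y$ has continuous branches, obtained by integrating those of $Y$.

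An \emph{average} $\av$ gives a real weight to each choice of sides at finitely many points of $(0,\infty)$. The empty choice has weight $1$, summing over the two sides of a point deletes that point, and reversing all sides preserves the weight. The weighted sum $\av Y$ of the branches of $Y\in\mathcal R$ is then real, locally integrable, independent of $\Omega$, and equal to $Y$ near $0$. On a bounded interval it is a fixed finite combination of branches, so
\[
\av(pY)=p\,\av Y,\qquad \av(1*Y)=1*\av Y .
\]

\begin{Theorem}[\'Ecalle and Menous \cite{EM,Menous}]\label{EM}
The space $\mathcal R$ is closed under convolution. There are averages, among them the Catalan average, such that $\av(Y*Z)=\av Y*\av Z$ for all $Y,Z\in\mathcal R$.
\end{Theorem}

Fix such an average. The \emph{Borel transform} of a real formal series $y=\sum_{l\ge0}c_lx^{-l-1}$ is $Y=\sum_lc_lp^l/l!$. The series is \emph{EB summable} if $Y\in\mathcal R$ and, for some $\nu\ge2$,
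\[
\|y\|_\nu:=\int_0^\infty e^{-\nu p}|\av Y(p)|\,dp<\infty .
\]
Its sum $Sy(x)=\int_0^\infty e^{-xp}\,\av Y(p)\,dp$ is holomorphic and bounded by $\|y\|_\nu$ for $\operatorname{Re}x>\nu$. By Watson's lemma, $y$ is the asymptotic series of $Sy$ at $+\infty$. The Borel transforms of $y/x$, $y'$ and $yz$ are $1*Y$, $-pY$ and $Y*Z$. Hence $S$ commutes with these three operations, and
\begin{equation}\label{norms}
\|y/x\|_\nu\le\|y\|_\nu/\nu,\qquad
\|y'\|_{\nu+1}\le\|y\|_\nu,\qquad
\|yz\|_\nu\le\|y\|_\nu\|z\|_\nu .
\end{equation}

\subsection{Transseries}
A \emph{monomial} will now mean $\fm=x^be^{-ax}(\log x)^n$, with $a,b\in\RR$ and $n\in\NN$. Monomials are ordered by their growth at $+\infty$.

\begin{Definition}\label{block}
A \emph{block} is an expression
\begin{equation}\label{eqblock}
x^be^{-ax}(\log x)^n\sum_{k\in\NN^d}\mu_1^{k_1}\cdots\mu_d^{k_d}\,y_k,
\qquad \mu_j=x^{\beta_j}e^{-\lambda_jx},
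\end{equation}
where $\beta_j\in\RR$, $\lambda_j>0$, and the $y_k$ are EB summable with $\|y_k\|_\nu\le B^{|k|+1}$ for some $B$ and $\nu$. Its $k$-th \emph{term} is $x^{b_k}e^{-a_kx}(\log x)^ny_k$, where
\[
a_k=a+\lambda\cdot k,\qquad b_k=b+\beta\cdot k .
\]
An \emph{EB summable transseries} $T$ is a finite sum of blocks. Its \emph{sum} $ST$ is obtained by replacing each $y_k$ with $Sy_k$. Its \emph{expansion} is the formal series $\sum c_\fm\fm$ obtained by collecting equal monomials. Each monomial arises finitely often, because $a_k\to\infty$.
\end{Definition}

\begin{Note}
This covers the transseries of \cite{CEF}. There one assumes a common exponential order in the Borel plane, and a bound $|Sy_k(x)|\le B^{|k|+1}$ in a right half-plane. Laplace inversion of $x^{-2}Sy_k$ on a line $\operatorname{Re}x=\rho$, with $\rho$ large, gives $|\av(1*1*Y_k)(p)|\le B^{|k|+1}e^{\rho p}$. Thus $\|x^{-2}y_k\|_{\rho+1}\le B^{|k|+1}$, and the factor $x^2$ is absorbed in $x^b$. Convergent Puiseux series are also covered: they are finite sums of terms $x^by$ with $Y$ entire of exponential type.
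\end{Note}

In a complex neighborhood of any large real $x$ we have $B|\mu_j|\le1/2$. So $ST$ converges absolutely and uniformly there, and such sums can be multiplied and differentiated termwise. By \eqref{norms}, the product of two blocks is a block, with the two lists of $\mu_j$ concatenated. The derivative of a block is a sum of two blocks. One comes from the logarithm, and the other has coefficients $y_k'-a_ky_k+b_ky_k/x$, to which \eqref{norms} again applies. Thus $\F$ is closed under linear combinations, products and differentiation.

\begin{Lemma}\label{lead}
If the expansion of $T$ is zero, then $ST=0$ for large $x$. Otherwise the expansion has a largest monomial $\fm$, and $ST\sim c_\fm\fm$ as $x\to+\infty$.
\end{Lemma}
\begin{proof}
Let $T_M$ consist of the finitely many terms of $T$ with $a_k\le M$. For large $x$ we have $B\mu_j\le\frac12e^{-3\lambda_jx/4}$. The other terms of \eqref{eqblock} therefore contribute at most
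\[
2^dB\,x^be^{-ax}(\log x)^n\,e^{-3(M-a)x/4}.
\]
Hence $ST_M\to ST$ as $M\to\infty$, and $ST-ST_M=O(e^{-Mx/2})$ for each large $M$.

In $T_M$, merge the terms that have the same $a_k$, the same $n$, and the same $b_k$ modulo $\ZZ$. Since $S(y/x)=(Sy)/x$, this changes neither the sum nor the expansion. Different terms now have no monomial in common. If the expansion of $T$ is zero, they all vanish, so $ST_M=0$ for every $M$. Otherwise, Watson's lemma shows that the sum of each nonzero term is asymptotic to its own leading part. The largest of these is $c_\fm\fm$ once $M$ is large, and we can also make $e^{-Mx/2}=o(\fm)$.
\end{proof}

Apply the lemma to the difference of two transseries with the same sum. It shows that each $f\in\F$ has a well defined expansion $\tau f$. The operations on sums were performed termwise, so
\begin{equation}\label{tau}
\tau\text{ is linear},\qquad \tau(f_1f_2)=\tau f_1\cdot\tau f_2,\qquad \tau(f')=(\tau f)' .
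\end{equation}

\section{Set-theoretic results}\label{Sset}

For $s\in\{\pm1\}^\NN$, let $s^{(n)}$ be obtained from $s$ by negating every $s_j$ with $j>n$.

\begin{Definition}
A \emph{sign rule} is a map $\sigma:\{\pm1\}^\NN\to\{\pm1\}$ such that, for all $s$ and $n$, at least one of $\sigma(s)$ and $\sigma(s^{(n)})$ equals $s_n$.
\end{Definition}

\begin{Lemma}\label{flip}
Let $\Lambda:K\to V$ be linear, and let $u_n\in K$ satisfy $0<\Lambda u_n\ll\Lambda u_{n+1}$. Suppose that the pointwise sum $f_s=\sum_ns_nu_n$ lies in $K$ for all $s\in\{\pm1\}^\NN$. Put $\sigma(s)=1$ if $\Lambda f_s>0$, and $\sigma(s)=-1$ otherwise. Then $\sigma$ is a sign rule.
\end{Lemma}
\begin{proof}
The element $\Lambda f_s+\Lambda f_{s^{(n)}}=2\sum_{j\le n}s_j\Lambda u_j$ is nonzero and has sign $s_n$.
\end{proof}

Let $\PP$ be the forcing whose conditions are the finite partial functions from $\omega_1\times\NN$ to $\{\pm1\}$. It adds $\aleph_1$ Cohen reals, the rows of the generic function.

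\begin{Lemma}\label{nosign}\
\begin{enumerate}[(i)]
\item (ZF) No sign rule has the Baire property.
\item (ZFC) $\PP$ forces that no sign rule is definable from ordinals and reals.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Otherwise $\sigma$ has a constant value $\varepsilon$ on a comeager subset of a cylinder, given by fixing $s_0,\dots,s_{n-1}$. Pass to the subcylinder with $s_n=-\varepsilon$. The map $s\mapsto s^{(n)}$ is a homeomorphism of this subcylinder. By Baire's theorem, some $s$ in it has $\sigma(s)=\sigma(s^{(n)})=\varepsilon\ne s_n$.

(ii) Suppose that a condition forces a formula to define a sign rule $\sigma$ from given ordinals and a real $\dot r$. By the countable chain condition, we may assume that the name $\dot r$ involves only countably many rows. Let $\alpha$ be another row, and let $\dot s$ name the real in row $\alpha$. Strengthen the condition until it forces $\sigma(\dot s)=\varepsilon$ for some $\varepsilon$. Strengthen it again to a condition $q$ whose last entry in row $\alpha$ is $q(\alpha,n)=-\varepsilon$.

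Negating the entries $(\alpha,j)$ with $j>n$ is an automorphism of $\PP$. It fixes $q$ and $\dot r$, and it sends $\dot s$ to a name for $\dot s^{(n)}$. So $q$ also forces $\sigma(\dot s^{(n)})=\varepsilon$. Since $q$ forces $\dot s_n=-\varepsilon$, this is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{dich} and \ref{obstr}}\label{Sneg}

\begin{proof}[Proof of Theorem \ref{dich}]
Consider the arithmetical sentence
\[
\Pi:\qquad \text{for some $k\in\NN$,}\quad \inf\{W(r)/r^k:r\in\QQ,\ r\ge1\}=0 .
\]
Suppose that $\Pi$ holds. Since $W$ is continuous and positive, the infimum is approached along radii tending to $\infty$. Cauchy's estimates then show that all members of $\mathcal E_W$ are polynomials.

Suppose that $\Pi$ fails. Then $w_n=\inf_{r>0}W(r)/r^n$ is positive for every $n$, and the functions $u_n=2^{-n}w_nx^n$ satisfy
\[
\sum_n|u_n(z)|\le2W(|z|).
\]
So $\mathcal E_W$ contains all the nonpolynomial functions $\sum s_nu_n$. Moreover, Lemma \ref{flip} applies to every $\theta$-functional on $\mathcal E_W$.

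This reasoning takes place in ZF, so (a) says that ZF proves $\Pi$. If (a) holds, evaluation of polynomials at $\omega\in\No$ gives (b).

If (b) holds, then ZFC proves that either $\Pi$ holds or some sign rule is definable from reals. By Lemma \ref{nosign}(ii), ZFC proves that $\PP$ forces $\Pi$. Forcing does not change arithmetical truth, so ZFC proves $\Pi$. Passing to G\"odel's $L$ does not change it either, so ZF proves $\Pi$. The variants with other theories are treated in \S\ref{Slogic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstr}]
For $K=\mathcal E$, Lemma \ref{flip} applies with $u_n=x^n/n!$. For $K=\mathcal A_m$, take $u_n=\pm v_{n+1}/(n+1)!$, with the minus sign for antiderivatives. Since $v_n=x^{n-1}(xg'-n)e^{-g}$, we have $0<\Lambda u_n\ll\Lambda u_{n+1}$ and
\[
\sum_n|u_n(z)|\le(|g'(z)|+1)\,e^{|z|}\,|e^{-g(z)}| .
\]
The series converges locally uniformly in $\CC$. On $\RR^+$ the bound is at most $2g^{m+1}e^{-g}=O(1/g)$. So the lemma applies again, and in both cases a functional defines a sign rule.

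Part (i) now follows from Lemma \ref{nosign}(i), since binary expansion makes $\{\pm1\}^\NN$ and $[0,1]$ homeomorphic after countable sets are removed. Part (iii) follows from Lemma \ref{nosign}(ii).

For (ii), take the inner model $L(\RR)$ of a $\PP$-extension. It satisfies $\mathrm{ZF}+\mathrm{DC}$, it contains all the reals, and each of its elements is definable from ordinals and a real \cite{Jech}. Hence it contains no sign rule. With its definable classes, it is a model of $\mathrm{NBG}^-+\mathrm{DC}$ in which $K$ has no $\theta$-functional.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Spos}

\subsection{Existence of extensions}
Let $f\in\F$ have expansion $\tau f=\sum c_\fm\fm$. For $x\in I^*$ put
\[
\E f(x)=
\begin{cases}
\sum_nf^{(n)}(r)\,(x-r)^n/n! & \text{if $r\in\RR$ and $x-r$ is infinitesimal},\\[2pt]
\sum_\fm c_\fm\,\fm(x) & \text{if $x$ is positive infinite}.
\end{cases}
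\]
The first expression is a power series in the infinitesimal $x-r$. The second is, up to regrouping, a finite sum of expressions
\[
\fm(x)\,\Phi\big(1/x,\mu_1(x),\dots,\mu_d(x)\big),
\]
one for each block, where $\Phi$ is a formal power series. Its arguments are infinitesimal by (S2). So both sums exist by (S1), and evaluation respects sums and products. By Lemma \ref{chain} and the product rule, both sums can be differentiated termwise.

Passing from $f$ to its Taylor series at $r$ respects linear combinations, products and derivatives. By \eqref{tau}, so does passing to $\tau f$. Therefore $\E$ is linear and multiplicative, and $(\E f)'=\E(f')$. The functions $\exp$, $\log$ and $x^r$ are preserved at finite points by (S2). They are preserved at infinite points because they are monomials. This proves (a).

\subsection{Existence of antiderivatives}

\begin{Lemma}\label{key}
Let $y$ be EB summable, with $\|y\|_\nu<\infty$, and let its Borel transform $Y$ have continuous branches. Let $a,b\in\RR$, with $b>0$ if $a<0$. If $a=0$, assume that $x^by$ has no term in $1/x$. Then there is an EB summable series $h$ with
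\begin{equation}\label{prim}
\big(x^{b+1}e^{-ax}Sh\big)'=-x^be^{-ax}Sy .
\end{equation}
If $a\ge1$ and $a\nu\ge2|b+1|$, then $\|h\|_\nu\le\|y\|_\nu$.
\end{Lemma}
\begin{proof}
It suffices to have $ah-h'=\big((b+1)h+y\big)/x$. In the Borel plane this reads
\begin{equation}\label{volt}
(p+a)H=1*\big((b+1)H+Y\big).
\end{equation}
Equivalently, $(p+a)H'-bH=Y$ and $aH(0)=0$. For $a\ne0$ this has a unique real analytic solution at $0$. For $a=0$ and $Y=\sum c_lp^l/l!$, take
\[
H=\sum_{l\ne b}\frac{c_l\,p^l}{(l-b)\,l!} .
\]
This is a solution because $c_b=0$ when $b\in\NN$.

\emph{The branches of $H$ are continuous.} By variation of constants, $H$ continues wherever $Y$ does, and has limits at the points of $\Omega$, except possibly at $p=-a$ when $a<0$. In a half-disc at that point use the coordinate $z=p+a$. For $z$ on the bounding semicircle and $0<t\le1$, the equation gives
\[
H(tz)=t^bH(z)-\int_t^1u^{b-1}\,Y(tz/u)\,du .
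\]
Here $b>0$ and $Y$ is continuous on the closed half-disc. As $t\to0$, the right side therefore tends to $-Y|_{z=0}/b$, uniformly on the semicircle. So $H\in\mathcal R$, with $-a$ added to $\Omega$ if $a<0$.

\emph{The bound.} Averaging \eqref{volt} gives the same equation for $\av H$ and $\av Y$. Put $N_R=\int_0^Re^{-\nu p}|\av H|\,dp$, which is finite. By Fubini's theorem,
\begin{equation}\label{ineq}
\int_0^R|p+a|\,e^{-\nu p}|\av H|\,dp\le\frac{|b+1|N_R+\|y\|_\nu}{\nu}.
\end{equation}
The left side is at least $N_R-\int_0^{|a|+1}|\av H|\,dp$. If we enlarge $\nu$ so that $\nu\ge2|b+1|$, then $N_R$ stays bounded as $R\to\infty$. Thus $h$ is EB summable.

If $a\ge1$ and $a\nu\ge2|b+1|$, keep the given $\nu\ge2$. The left side of \eqref{ineq} is at least $aN_R$, so $N_R\le\frac12N_R+\frac12\|y\|_\nu$ for every $R$.
\end{proof}

\begin{Proposition}\label{closed}
Every real antiderivative of a member of $\F$ belongs to $\F$.
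\end{Proposition}
\begin{proof}
Antiderivatives of analytic functions are analytic, and constants belong to $\F$. So it is enough to integrate the sum of one block for large $x$.

First let $f$ be the sum of a block without logarithms. Replace every $y_k$ by $y_k/x$ and $b$ by $b+1$, so that all branches are continuous. Since the $\lambda_j$ are positive, $a_k\ge1$ for all but finitely many $k$, and $|b_k+1|/a_k$ is bounded for those $k$. After enlarging $\nu$, Lemma \ref{key} gives series $h_k$ with $\|h_k\|_\nu\le\|y_k\|_\nu$ for all of them. Hence
\[
-\sum_{a_k\ge1}x^{b_k+1}e^{-a_kx}h_k
\]
is a block. By \eqref{prim}, its sum is an antiderivative of the corresponding part of $f$.

In each of the finitely many other terms, divide $y_k$ by a power of $x$ to make $b_k>0$. If $a_k=0$, split off the multiple of $1/x$. Lemma \ref{key} then applies to these terms as well. We obtain $f=G'+c/x$, where $c\in\RR$ and $G$ is the sum of a transseries without logarithms.

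Powers of the logarithm follow by induction on $n$, from
\[
f\log^nx=\Big(G\log^nx+\frac{c\,\log^{n+1}x}{n+1}\Big)'-n\,\frac Gx\,\log^{n-1}x .\qedhere
\]
\end{proof}

For $f\in\F$, let $\mathsf Pf$ be the unique antiderivative of $f$ whose expansion has constant term $0$. By uniqueness, $\mathsf P$ is linear. Since $\E f$ determines $f$, we may define
\[
A(\E f)=\E(\mathsf Pf).
\]
Clause 1 follows from (a). Clause 2 follows from Proposition \ref{closed}, since $\mathsf Pf-F$ is constant. Clause 3 holds because the expansions of $x^{n+1}/(n+1)$ and $e^x$ have no constant term.

\subsection{Positivity}
Let $f\ge0$, so that $F=\mathsf Pf$ is nondecreasing, and let $x_1<x_2$ lie in $I^*$. If both points are finite, then $\E F(x_1)\le\E F(x_2)$ by (S3).

Suppose that only $x_2$ is infinite, and take a real $r>x_1$. By Lemma \ref{lead}, the expansion of $F-F(r)$ is zero or has a positive leading coefficient. At $x_2$, every other monomial is $\ll$ the leading one. Hence $\E F(x_2)\ge F(r)\ge\E F(x_1)$.

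Finally, suppose that both points are infinite. We may assume that $\tau F\ne0$. Its leading term $c\fm$ has $\fm\ne1$, so $\fm$ is eventually strictly monotone with limit $0$ or $\infty$. Since $F\sim c\fm$ is nondecreasing, $c\fm$ is eventually increasing.

For a smaller monomial $\fn$, the ratio $\fn'/\fm'$ has a limit in $[-\infty,\infty]$, which is $0$ by l'H\^opital's rule. So $\varepsilon c\fm\pm\fn$ is eventually increasing for every real $\varepsilon>0$. By (S3),
\[
\fn(x_2)-\fn(x_1)\ll c\,\big(\fm(x_2)-\fm(x_1)\big),
\]
and the right side is positive. Summing over the expansion gives $\E F(x_2)>\E F(x_1)$. This proves clause 4 and completes the proof of Theorem \ref{main}.\qed

\subsection{An example}
For $f=e^x/x$, take $a=-1$, $b=1$ and $y=x^{-2}$ in Lemma \ref{key}. Then
\[
H=(p-1)\log(1-p)-p,\qquad -x^2h=\sum_{k\ge0}k!\,x^{-k-1}.
\]
Averaging replaces $\log(1-p)$ by $\log|1-p|$. Two integrations by parts give
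\[
\mathsf Pf(x)=e^x\;\mathrm{p.v.}\!\int_0^\infty\frac{e^{-xp}}{1-p}\,dp=\mathrm{Ei}(x).
\]
We recover the value found in \cite{CEF}:
\[
\int_1^\omega\frac{e^t}t\,dt=e^\omega\sum_{k\ge0}\frac{k!}{\omega^{k+1}}-\mathrm{Ei}(1).
\]

\section{Logical issues}\label{Slogic}

The operators $\E$ and $A$ are given by explicit formulas, and their construction makes no use of choice. Each is coded by a class of triples, such as $(f,x,\E f(x))$.

In \S\ref{Sneg} we used the conservativity of NBG over ZFC and of $\mathrm{NBG}^-$ over ZF. Unprovability statements assume, as usual, that the theory concerned is consistent. The proof of Theorem \ref{dich} shows that ZF proves $\Pi$ exactly when ZFC does. Hence NBG can replace $\mathrm{NBG}^-$ in that theorem.

The forcing $\PP$ has size $\aleph_1$, so it preserves the standard large cardinal axioms \cite{LS}, \cite[Ch.~21]{Jech}. The proofs of Theorem \ref{dich} and Theorem \ref{obstr}(iii) apply to any extension of ZFC by axioms that $\PP$ provably preserves. In that case the final passage to $L$ is omitted.

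\end{document}
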